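\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Congruences for the full rank]{Linear congruences for the full rank of marked Durfee symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Garvan and Mahlburg proved that the numbers of $k$-marked Durfee symbols in the full rank classes modulo $t$ vanish simultaneously modulo $Q^j$ on suitable arithmetic progressions, provided that $t$ is odd and that the prime $Q$ does not divide $6t$.

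We treat every $t$ and every modulus $M$. Such congruences exist for all $k\geq2$ precisely when $t$ is a power of each prime dividing $\gcd(M,6)$. For every other pair $(t,M)$ they fail for infinitely many $k$, but they still exist for all but $O(X^{7/10})$ of the $k\le X$. For each sufficiently large $k$ we also determine the pairs $(t,p)$ which admit congruences modulo every power of the prime $p$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Partition congruences are among the oldest applications of modular forms to combinatorics. The partition function has the generating function $\sum p(n)q^n=q^{1/24}/\eta(\tau)$, where $\eta$ is Dedekind's function, $q:=e(\tau)$ and $e(z):=e^{2\pi iz}$. Ramanujan found that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are divisible by $5$, $7$ and $11$. We now know that a congruence $p(An+B)\equiv0\pmod M$ exists whenever $M$ is prime to $6$ \cite{O,AO}, and, by Radu's proof of Subbarao's conjecture \cite{R}, for no other $M$.

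Dyson's \textit{rank} of a partition is the difference between its largest part and its length. The numbers $N(m,n)=N(-m,n)$ of partitions of $n$ with rank $m$ are generated by
\[
R(x;q):=\sum_{m,n}N(m,n)x^mq^n=\sum_{n\geq0}\frac{q^{n^2}}{\prod_{i=1}^n(1-xq^i)(1-x^{-1}q^i)}.
\]
Andrews \cite{An} interpreted the symmetrized moments of the rank by means of \textit{$k$-marked Durfee symbols}. Such a symbol has $k$ ranks $\rho_1,\dots,\rho_k$ and the \textit{full rank} $\rho_1+2\rho_2+\dots+k\rho_k$. Write $NF_k(r,t;n)$ for the number of symbols of size $n$ whose full rank is $r$ modulo $t$. We call $(k,t,M)$ \textit{admissible} if there is an arithmetic progression such that
\begin{equation}\label{eq:cong}
NF_k(r,t;An+B)\equiv0\pmod M\qquad\text{for all $r$ and all $n\geq0$}.
\end{equation}
There are then infinitely many non-nested progressions of this kind.

Bringmann, Garvan and Mahlburg \cite[Theorem 1.2]{BGM} showed that $(k,t,Q^j)$ is admissible if $k\geq3$, $t$ is odd, and $Q\nmid6t$ is prime. The case $k=2$ is due to Bringmann \cite{B1}, and the case $k=1$, which is Dyson's rank, to Bringmann and Ono \cite{BO}. For $k=1$, congruences in which $t$ and $M$ are powers of the same prime $Q\geq5$ appear in \cite{B2,G}. Identities among full rank counts were found in \cite{K,BK}. In the opposite direction, Ahlgren and Kim \cite{AK} adapted Radu's method to show that $R(-1;q)$ has no linear congruence modulo $3$.

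Here we consider all $t$ and all $M$. The answer depends on the condition
\begin{equation}\label{eq:star}
\text{for each prime $p\mid\gcd(M,6)$, the number $t$ is a power of $p$},\tag{$*$}
\end{equation}
in which $t=1$ is allowed. It holds for every $t$ if $M$ is prime to $6$.

\begin{theorem}\label{main}
Let $t$ and $M$ be any positive integers.
\begin{enumerate}
\item If \eqref{eq:star} holds, then $(k,t,M)$ is admissible for every $k\geq2$.
\item If \eqref{eq:star} fails, then, as $X\to\infty$,
\[
\log X\ll_{t}\#\{k\le X:\ (k,t,M)\text{ is not admissible}\}\ll_{t,M}X^{7/10}.
\]
\end{enumerate}
\end{theorem}

Thus \eqref{eq:star} is the exact hypothesis under which the conclusion of \cite{BGM} holds for all $k$, and no hypothesis is needed for almost all $k$. The next result fixes $k$ and lets the modulus grow.

\begin{theorem}\label{powers}
There is an absolute constant $k_0$ with the following property. If $k\geq k_0$, $t\geq1$, and $p$ is prime, then $(k,t,p^j)$ is admissible for every $j$ if and only if $p\geq5$ or $t$ is a power of $p$. If $t$ has a prime factor $\ell\geq11$, this is true for all $k\geq2$.
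\end{theorem}

\begin{remark}
Some restriction on $k$ is necessary, since $(2,5,M)$ and $(3,7,M)$ are admissible for every $M$ (see Section \ref{ExistSection}). We have not made $k_0$ explicit. Nor have we found the true order of growth in Theorem \ref{main}~(2).
\end{remark}

If the $k$ ranks are kept separate, then the answer does not depend on $k$.

\begin{theorem}\label{multi}
Let $k\geq2$ and $t,M\geq1$. Let $\mathcal D_k(r_1,\dots,r_k,t;n)$ count the $k$-marked Durfee symbols of size $n$ with $\rho_i\equiv r_i\pmod t$ for all $i$. There is an arithmetic progression of $n$ on which all of these $t^k$ numbers are divisible by $M$ if and only if \eqref{eq:star} holds.
\end{theorem}

Modulo $p^j$, each of these counts is a combination of Dyson rank counts to a modulus divisible by a high power of $p$. We therefore need only forms of weight $\frac12$, and no derivatives. Everything is decided by their poles at cusps whose denominators are highly divisible by $p$. If there are no such poles, the method of Ono, Ahlgren and Treneer \cite{O,AO,T} produces congruences. Conversely, a congruence forces these poles to vanish modulo $p^j$, by the theorem of Deligne and Rapoport used in \cite{R,AK}. For $p=2,3$ the poles cannot be sieved away. However, on the progression $n\equiv0\pmod{p^N}$ their coefficients are combinations of a bounded number of binomial coefficients, and for most $k$ these are divisible by $p^j$.

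Sections \ref{CombSection} and \ref{CuspSection} contain the combinatorial and modular preparations. We construct congruences in Section \ref{ExistSection} and find the obstructions in Section \ref{ObsSection}. Sections \ref{ExcSection} and \ref{PowerSection} complete the proofs of Theorems \ref{main} and \ref{powers}. We write $\mu_n$ for the group of $n$-th roots of unity. Congruences modulo $p^j$ between algebraic numbers are taken in the ring of numbers integral at all primes above $p$.

\section{Marked Durfee symbols and residues}\label{CombSection}

Let $R_k(x_1,\dots,x_k;q)$ be the generating function in which a symbol of size $n$ has the weight $x_1^{\rho_1}\cdots x_k^{\rho_k}q^n$. The full rank corresponds to $x_i=w^i$. Put
\[
y:=x+x^{-1},\qquad y_i:=x_i+x_i^{-1},\qquad W(x):=\prod_{i=1}^k(y-y_i).
\]
The only combinatorial input is Andrews' identity \cite{An}, valid for distinct $y_i$:
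\begin{equation}\label{eq:andrews}
R_k(x_1,\dots,x_k;q)=\sum_{i=1}^k\frac{R(x_i;q)}{\prod_{i'\neq i}(y_i-y_{i'})}.
\end{equation}
For a function $\psi$ on $\Z$ let $N_\psi(n):=\sum_m\psi(m)N(m,n)$.

\begin{lemma}\label{philemma}
For $k\geq2$ and arbitrary $x_i\in\C^\times$ we have $R_k=\sum_nN_\phi(n)q^n$, where
\[
\phi(m):=\sum_{z\in\C^\times}\Res_{x=z}\frac{x^m\,dx}{W(x)}\in\Z[x_1^{\pm1},\dots,x_k^{\pm1}].
\]
Moreover $\phi(0)=0$.
\end{lemma}

\begin{proof}
The assertions about $\phi$ follow on computing it from the residues at $0$ and $\infty$. If $g(x)=g(1/x)$ is a Laurent polynomial and the $x_i$ are generic, the residues of $g\,dx/W$ at $x_i$ and $1/x_i$ have the sum $g(x_i)/\prod_{i'\neq i}(y_i-y_{i'})$. Now use \eqref{eq:andrews} and continuity.
\end{proof}

For $\zeta\in\mu_t$, $m\in\Z$ and $E\geq1$, the substitution $Y=x^t$ gives
\begin{equation}\label{eq:res}
\Res_{x=\zeta}\frac{x^{m-1}\,dx}{(x^t-1)^E}=\frac{\zeta^m}{t}\binom{m/t-1}{E-1}.
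\end{equation}
The sum over $\zeta$ is $\binom{m/t-1}{E-1}$ if $t\mid m$, and zero otherwise. If all $x_i$ lie in $\mu_t$, then $W$ divides a power of $x^t-1$. Hence $\phi$ is periodic modulo any prime power $p^j$, with a period $tp^N$.

\section{The rank generating function at the cusps}\label{CuspSection}

Throughout, $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ has $c>0$. Write $\eta(\gamma\tau)=\nu(\gamma)(c\tau+d)^{1/2}\eta(\tau)$. Then $\nu(\gamma)$ is a $24$-th root of unity depending only on $\gamma$ modulo $24$, times $\leg dc$ if $c$ is odd and $\leg c{|d|}$ if $c$ is even \cite[Ch.~4]{Kn}. We put
\[
(f|\gamma)(\tau):=\nu(\gamma)(c\tau+d)^{-1/2}f(\gamma\tau),
\]
which is the usual action in weight $1$ on $\eta f$. Define
\begin{multline*}
F(z;\tau):=\frac{q^{-1/24}R(e(z);q)}{e(-z/2)-e(z/2)}\\
+\frac12\sum_{n\in\Z}\leg{12}n\left(\operatorname{sgn}n-\operatorname{erf}\left(\Big(n+\frac{6\operatorname{Im}z}{\operatorname{Im}\tau}\Big)\sqrt{\frac{\pi\operatorname{Im}\tau}6}\right)\right)e\Big(-\frac{nz}2\Big)q^{-\frac{n^2}{24}}.
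\end{multline*}
This odd function of $z$ is $\widehat A_3(z,0;\tau)/\eta(\tau)$, where $\widehat A_3$ is the completed Appell function of level $3$. Zwegers' transformation laws \cite{Z} state that
\begin{gather*}
F(z+1;\tau)=-F(z;\tau),\qquad F(z+\tau;\tau)=-e\left(3z+\tfrac32\tau\right)F(z;\tau),\\
F\Big(\frac z{c\tau+d};\gamma\tau\Big)=\nu(\gamma)^{-1}(c\tau+d)^{1/2}e\Big(\frac{-3cz^2}{2(c\tau+d)}\Big)F(z;\tau).
\end{gather*}
For a root of unity $x=e(\alpha)\neq1$ set $G_x(\tau):=(e(-\alpha/2)-e(\alpha/2))F(\alpha;\tau)$. This is the completion of $q^{-1/24}R(x;q)$ found in \cite{BO}, and $G_x=G_{1/x}$. The \textit{principal part} of a function is the finite sum $\sum_{\kappa\le0}a_\kappa q^\kappa$ from which it differs by $o(1)$ as $\operatorname{Im}\tau\to\infty$. Put
\[
\Delta_{\lambda,i}:=(1-6\lambda)^2-24i\lambda.
\]

\begin{lemma}\label{pp}
Let $x=e(\alpha)\neq1$ be a root of unity with $x^c=e(\lambda)$, $0\le\lambda\le\frac12$.
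\begin{enumerate}
\item If $\lambda=0$, the principal part of $G_x|\gamma$ is
\[
(-1)^{c\alpha}e\left(\tfrac32cd\alpha^2\right)\frac{\sin\pi\alpha}{\sin\pi d\alpha}\,q^{-1/24}.
\]
\item If $0<\lambda<\frac16$, its exponents are the numbers $-\Delta_{\lambda,i}/24\le0$ with $i\geq0$. It is constant if $\lambda=\frac16$, and zero if $\lambda>\frac16$.
\item Let $p\nmid h$ be prime, $x=\zeta\omega$ with $\zeta\in\mu_h$, $\omega\in\mu_{p^N}$, and $p^{2N+1}\mid c$. Up to factors in $\mu_{2h^2}$ which do not depend on $\omega$, the coefficients for $\lambda=0$ and for $0<\lambda<\frac16$ are respectively
\[
\omega^{(d-1)/2}\,\frac{1-x}{1-x^d}\qquad\text{and}\qquad(1-x)\,\omega^{(d(2i+1-6\lambda)-1)/2},
\]
where the exponents of $\omega$ are read in $\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transformation laws give
\begin{equation}\label{eq:Gtrans}
G_x|\gamma=(-1)^{c\alpha-\lambda}(1-x)\,e\left(\tfrac32cd\alpha^2-3\lambda d\alpha-\tfrac\alpha2\right)q^{-3\lambda^2/2}F(\lambda\tau+d\alpha;\tau).
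\end{equation}
This proves (1). For $\lambda>0$, the first term of $F$ contributes
\[
\sum_{i\geq0}e\left(\left(i+\tfrac12\right)d\alpha\right)q^{-\Delta_{\lambda,i}/24}+o(1)
\]
to $q^{-3\lambda^2/2}F$. The sum over $n$ contributes $o(1)$, apart from the term $n=-1$. That term halves the term $i=0$ if $\lambda=\frac16$, and cancels it if $\lambda>\frac16$. Since $\Delta_{\lambda,1}<0$ for $\frac16\le\lambda\le\frac12$, we obtain (2).

For (3), write $\alpha=\alpha_0+\beta$ with $\alpha_0\in h^{-1}\Z$ fixed and $\beta\in2\Z[1/p]$, $e(\beta)=\omega$. Then $c\beta$ and $c\beta^2$ are even integers, and the integer $c\alpha_0-\lambda$ is congruent to $-\lambda$ modulo $p^N\Z_p$. So the root of unity in \eqref{eq:Gtrans} depends on $\beta$ only through $\omega^{-3\lambda d}e(-\beta/2)$.
\end{proof}

Suppose that $\psi$ has period $T$, and write $\psi(m)=\sum_{x\in\mu_T}\widehat\psi(x)x^m$. If $\widehat\psi(1)=0$, then
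\[
f=f_\psi:=\sum_{x\neq1}\widehat\psi(x)G_x
\]
has the holomorphic part $\sum N_\psi(n)q^{n-1/24}$. By \eqref{eq:Gtrans}, $\eta f$ has weight $1$ on $\Gamma(2T^2)$. The terms with $n\equiv B\pmod A$ are selected by
\[
f_{A,B}(\tau):=\frac1A\sum_{s\bmod A}e\Big(\frac{(1-24B)s}{24A}\Big)f\Big(\tau+\frac sA\Big).
\]
Following \cite{AK}, call the progression \textit{good} if $1-24B$ is a non-residue modulo some prime dividing $A$. Every progression contains a good one. For a good progression the non-holomorphic terms disappear. Since $\eta(\tau+s/A)/\eta(\tau)$ is modular on a congruence subgroup, $\eta f_{A,B}$ is then a weakly holomorphic form of weight $1$ on some $\Gamma_1(L)$.

\begin{lemma}\label{sieve}
Let $f=f_\psi$ and $P\geq1$, and let $c$ be divisible by a sufficiently high power of $P$. The principal part of $f_{P,B}|\gamma$ consists of those terms $a_\kappa q^\kappa$ in the principal part of $f|\gamma$ for which
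\[
-24\kappa d^2\equiv1-24B\pmod{24P\Z_p}\qquad\text{for all primes }p\mid P.
\]
\end{lemma}

\begin{proof}
Put $L:=24T^2$, so that $L\kappa\in\Z$, and let $L'$ be the largest divisor of $L$ prime to $P$. In the definition of $f_{P,B}$ we may average over the multiples $s$ of $L'$ modulo $PL$. We have $\gamma\tau+s/P=\gamma'(\tau+d^2s/P)$ with
\[
\gamma'=\begin{pmatrix}a+cs/P&b-bcds/P-cd^2s^2/P^2\\c&d-cd^2s/P\end{pmatrix}\equiv\gamma\pmod L.
\]
The lower right entries also agree modulo every prime dividing $c$, so $\nu(\gamma')=\nu(\gamma)$. Hence $f_{P,B}|\gamma$ is the average of $e\big(\frac{(1-24B)s}{24P}\big)(f|\gamma)(\tau+d^2s/P)$, and the lemma follows by orthogonality.
\end{proof}

\section{The construction of congruences}\label{ExistSection}

\subsection{A sufficient condition}
For a prime $p\nmid h$ we define a finite set $S(p,h)\subset\Z_p$. It is empty if $p\geq5$. If $p\le3$, it consists of $0,1,\dots,h$ and the numbers
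\[
\pm\frac12\pm\frac{2i+1-6\lambda}{2\sqrt{\Delta_{\lambda,i}}}\qquad\left(\lambda\in h^{-1}\Z,\quad0<\lambda<\tfrac16,\quad i\geq0,\quad\Delta_{\lambda,i}>0\right),
\]
with independent signs. The square roots exist because $\Delta_{\lambda,i}\in1+24\Z_p$.

Let $\phi$ be a function on $\Z$ with values in the integers of a number field. We call $\phi$ \textit{cuspidal modulo $p^j$} if, for some $h$ prime to $p$ and some $N$, there is a function $\sigma$ of the same kind, periodic modulo $p^j$ with period $hp^N$, such that
\begin{align*}
\phi(m)&\equiv\sigma(m+h)-\sigma(m)\pmod{p^j}&&\text{for all }m,\\
\sigma(m)&\equiv0\pmod{p^j}&&\text{for all }m\in S(p,h)+p^N\Z_p.
\end{align*}

\begin{prop}\label{exist}
Suppose that each of finitely many functions $\phi$ is cuspidal modulo every prime power $p^j\,\|\,M$. Then there is an arithmetic progression on which all of the $N_\phi(n)$ are divisible by $M$. It may be chosen so that $p\mid24n-1$ for all primes $p\geq5$ dividing $M$.
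\end{prop}

\begin{proof}
Fix $\phi$ and $p$. After changing $\sigma$ modulo $p^j$, we may assume that it is exactly periodic and vanishes exactly on $S(p,h)+p^N\Z_p$. Then
\begin{equation}\label{eq:vanish}
\sum_{\omega\in\mu_{p^N}}\widehat\sigma(\zeta\omega)\omega^s=0\qquad(\zeta\in\mu_h,\ s\in S(p,h)).
\end{equation}
Put $\psi(m):=\sigma(m+h)-\sigma(m)$ and $f:=f_\psi$. Thus $\widehat\psi(\zeta\omega)=(\omega^h-1)\widehat\sigma(\zeta\omega)$.

Let $P$ be a large power of $p$. Take $B\equiv0\pmod P$ if $p\le3$, and take $B$ with $\gcd(24B-1,P)=P/p$ if $p\geq5$. We claim that there is a $K$ such that $f_{P,B}|\gamma$ has principal part zero whenever $p^K\mid c$. For $p\geq5$, none of the finitely many exponents in Lemma \ref{pp} satisfies the condition of Lemma \ref{sieve}, and the claim follows.

Let $p\le3$, and consider the contribution of a fixed $\zeta\in\mu_h$. If $\zeta^c=1$, it survives only for $d\equiv\pm1\pmod{2p^N\Z_p}$. In that case
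\[
(\omega^h-1)\,\omega^{(d-1)/2}\,\frac{1-\zeta\omega}{1-\zeta^d\omega^d}
\]
agrees with a polynomial in $\omega$ of degree $h$, which vanishes if $\zeta\omega=1$. The contribution is therefore zero by \eqref{eq:vanish}. If $\zeta^c=e(\pm\lambda)$ with $0<\lambda<\frac16$, the $i$-th term survives only for $d\equiv\pm\Delta_{\lambda,i}^{-1/2}\pmod{2p^N\Z_p}$. By Lemma \ref{pp}~(3), it is then a combination of two sums $\sum_\omega\widehat\psi(\zeta\omega)\omega^s$, where $s$ is one of the numbers displayed in the definition of $S(p,h)$. Such a sum vanishes if \eqref{eq:vanish} holds at both $s$ and $s+h$. \emph{We therefore include in $S(p,h)$ the translate by $h$ of each displayed number as well.} The set is still finite, and still $S(p,1)=\{0,1\}$. Since $\lambda=\frac16$ cannot occur, the claim is proved.

Now choose a good progression $An+B$ which satisfies these local conditions for all $\phi$ and all $p\mid M$, and let $P$ be the $p$-part of $A$. The form $f_{A,B}$ is a combination of translates of $f_{P,B}$ by $p$-integral rationals, so it also vanishes at every cusp $a/c$ with $p^K\mid c$. The holomorphic form $(\eta(\tau)^{p^K}/\eta(p^K\tau))^{24}$ is congruent to $1$ modulo $p$ and vanishes at all the other cusps. Multiplying by its $p^m$-th power for large $m$, we see that
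\[
\sum_{n\equiv B\ (A)}N_\phi(n)q^{24n-1}
\]
is congruent modulo $p^j$ to a cusp form of large half-integral weight on some $\Gamma_1(L)$.

We have obtained finitely many cusp forms. By Serre's argument, as used in \cite{AO,BO}, there are infinitely many primes $Q$ such that $T(Q^2)$ annihilates all of them modulo $M$. (They are combinations of eigenforms with bounded denominators. By the theorems of Shimura and Deligne, the eigenvalues are traces of Frobenius in odd two-dimensional Galois representations. One chooses Frobenius close to complex conjugation.) Their coefficients at exponents exactly divisible by $Q^3$ are then zero modulo $M$. For $Q\nmid6A$, the conditions $n\equiv B\pmod A$ and $24n-1\equiv Q^3\pmod{Q^4}$ define the required progression.
\end{proof}

\subsection{Congruences for every $k$}
Assume \eqref{eq:star}. Let $\phi$ be as in Lemma \ref{philemma} with all $x_i\in\mu_t$. Let $p\mid M$, and let $h$ be the part of $t$ prime to $p$. Choose an integral solution of $\sigma(m+h)-\sigma(m)=\phi(m)$ with $\sigma(0)=0$. If $\phi$ has period $hp^N$ modulo $p^j$, then $\sigma$ has period $hp^{N+j}$. If $p\le3$, then $h=1$ and $\sigma(1)=\phi(0)=0$. Hence $\phi$ is cuspidal modulo every power of $p$.

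We apply Proposition \ref{exist} to all these $\phi$, with a high power of $M$ in place of $M$. This absorbs the denominator $t^k$ which appears when the residue classes are separated by orthogonality. We obtain the ``if'' part of Theorem \ref{multi}, and with it Theorem \ref{main}~(1).

\begin{remark}
By \cite{An}, $NF_2(r,5;5n+4)$ and $NF_3(r,7;7n+5)$ do not depend on $r$. Apply the above with $t=1$ and the modulus $5M$ or $7M$. The last sentence of Proposition \ref{exist} shows that $(2,5,M)$ and $(3,7,M)$ are admissible for all $M$.
\end{remark}

\subsection{Congruences for almost every $k$}

\begin{lemma}\label{digits}
Let $p\in\{2,3\}$, $s\in\Z_p$ and $j\geq1$. Then $p^j$ divides $\binom{n+s}{2n}$ for all but $O_j(X^{7/10})$ positive integers $n\le X$.
\end{lemma}

\begin{proof}
Consider $n<p^L$, with digits $n_0,\dots,n_{L-1}$. By Kummer's theorem, if $n$ is exceptional then fewer than $j$ carries occur in the addition of $2n$ and $s-n$. There are $O_j(L^{j-1})$ ways to place these carries among the first $L$ positions. At any other position $i$, the digits of $2n$ and $s-n$ have sum less than $p$. Once $n_0,\dots,n_{i-1}$ are known, these digits are congruent to $a+2n_i$ and $b-n_i$ with known $a,b$.

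If $p=3$, the three possible digit sums are distinct and add up to $6$. At most two values of $n_i$ are therefore allowed, and there are $O_j(2^L)$ choices for $n$. If $p=2$, the digit of $2n$ is $n_{i-1}$, so that $n_{i-1}=1$ determines $n_i$. The largest possible number $w_m$ of ways to fill $m$ consecutive positions without carries thus satisfies $w_m\le w_{m-1}+w_{m-2}$. This gives $O_j\big((\frac{1+\sqrt5}2)^L\big)$ choices. Finally, $\log_32$ and $\log_2\frac{1+\sqrt5}2$ are both less than $\frac7{10}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}~(2)]
Let $x_i=w^i$ with $w\in\mu_t$. As above, it suffices to show that, for fixed $p\in\{2,3\}$ and $j$, the function $\phi$ is cuspidal modulo $p^j$ for all but $O(X^{7/10})$ of the $k\le X$.

Let $w$ have order $t_1$, and let $h$ be the part of $t_1$ prime to $p$. The function
\[
\sigma(m):=\sum_{z\in\C^\times}\Res_{x=z}\frac{x^m\,dx}{(x^h-1)W(x)}
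\]
satisfies $\sigma(m+h)-\sigma(m)=\phi(m)$. Put $n:=\lceil k/t_1\rceil$. The product of $t_1$ consecutive factors $y-y_i$ is $x^{-t_1}(x^{t_1}-1)^2$. Hence
\[
\frac1{(x^h-1)W(x)}=\frac{x^{t_1n}H(x)}{(x^{t_1}-1)^{2n+1}},
\]
where $H\in\Z[w][x^{\pm1}]$ has exponents between $-t_1$ and $2t_1$. By \eqref{eq:res}, $\sigma$ is periodic modulo $p^j$ with a period $hp^N$, and $\sigma(m)$ is an integral combination of the numbers
\[
\binom{n+(m+r)/t_1}{2n}\qquad(|r|\le2t_1,\quad t_1\mid m+r).
\]
These depend $p$-adically continuously on $m$. So $\phi$ is cuspidal modulo $p^j$ as soon as $p^j\mid\binom{n+s'}{2n}$ for all $s'=(s+r)/t_1\in\Z_p$ with $s\in S(p,h)$ and $|r|\le2t_1$. This finite set of $s'$ does not depend on $k$, and Lemma \ref{digits} applies.
\end{proof}

\section{Obstructions modulo $2$ and $3$}\label{ObsSection}

Admissibility passes to divisors of $t$ and of $M$. From now on we may therefore fix $p\in\{2,3\}$ and a prime $t=\ell\neq p$.

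Let $\psi:\Z\to\Z[\mu_\ell]$ have period $T=\ell p^N$. For $\zeta\in\mu_\ell$ put
\[
\Lambda_\zeta(g):=\sum_{\omega\in\mu_{p^N}}\widehat\psi(\zeta\omega)g(\zeta\omega),\qquad
\Lambda^*_\zeta(g):=\Lambda_\zeta(g(x))+\Lambda_{1/\zeta}(g(1/x)).
\]
For $d$ prime to $2p\ell$ put
\[
\Psi_d(x):=x^{(d-1)/2}(1-x),\qquad\Phi_d(x):=\frac{\Psi_d(x)}{1-x^d}=\Phi_d(1/x).
\]
If $v>0$ and $vd\equiv1\pmod{2p^jT}$, then $\Phi_d(x)=\sum_{|i|<v/2}x^{id}$ on $\mu_T\setminus\{1\}$. At $x=1$ the two sides are $1/d$ and $v$. Thus
\begin{equation}\label{eq:Lambda}
\Lambda_\zeta(\Phi_d)\equiv\sum_{|i|<v/2}\Lambda_\zeta(x^{id})\pmod{p^j},\qquad
\Lambda_\zeta(x^m)=\frac1\ell\sum_{\substack{m'\bmod T\\m'\equiv m\ (p^N)}}\psi(m')\zeta^{m-m'}.
\end{equation}
For $\ell\geq5$, let $\chi:=\leg\cdot\ell$. Fractions in exponents of $\ell$-th roots of unity are read in $\F_\ell$.

\begin{prop}\label{obs}
To each arithmetic progression one can attach $u\in\Z_p^\times$ and $D\in\F_\ell$ with the following property. Suppose that $N_\psi\equiv0\pmod{p^j}$ on the progression. Let $d$ be prime to $2p\ell$ and sufficiently close to $u$ in $\Z_p$, and let $\zeta\in\mu_\ell\setminus\{1\}$. Then the following hold modulo $p^j$.
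\begin{itemize}
\item[(A)] $\Lambda_1(\Phi_d)\equiv0$.
\item[(B)] If $\ell\le3$, then $\sum_{z\in\mu_\ell}\Lambda_z(\Phi_d)\equiv0$.
\item[(C)] If $\ell\in\{5,7\}$, and $d_\delta\equiv\delta\pmod\ell$ are odd integers sufficiently close to $u$, then
\[
\sum_{\delta\in\F_\ell^\times}\ \sum_{I\in\F_\ell^\times/\pm1}\chi(\delta)\,\zeta^{D/\delta+\delta(1+36I^2)/24}\,\Lambda^*_{\zeta^I}(\Phi_{d_\delta})\equiv\varrho\,\Lambda^*_\zeta(\Psi_d),
\]
where $\varrho=0$ if $\ell=5$, and $\varrho$ is some element of $\sqrt7\,\mu_{24\cdot49}$ if $\ell=7$.
\item[(D)] If $\ell\geq11$, then $\Lambda^*_\zeta(\Psi_d)\equiv0$.
\end{itemize}
\end{prop}

The sums in (C) are relatives of the Kloosterman sums whose vanishing, as Sun \cite{S} showed, accounts for Dyson's conjectures modulo $5$ and $7$.

\begin{proof}
Pass to a good subprogression $An+B$ with $6\ell\mid A$ and $0\le B<A$. Let $u^2=1-24B$, and for $\ell\geq5$ let $D:=(1-24B)/24$. The hypothesis also holds for the Galois conjugates of $\psi$, so we may take $\zeta=e(1/\ell)$. The sum of $\psi$ over a period of length $p^jT$ is divisible by $p^j$. Subtracting this sum from the values of $\psi$ on $p^jT\Z$, and enlarging $T$, we arrange that $\widehat\psi(1)=0$. By \eqref{eq:Lambda} this does not affect the assertions. Put $f:=f_\psi$.

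We use the following theorem \cite[VII, Cor.~3.12]{DR}. If a holomorphic form of integral weight on $\Gamma(L)$ has coefficients in $p^j\Z[\mu_L]$, and if the $p$-part of $L$ divides $c$, then its transform by $\gamma$ is also zero modulo $p^j$. Apply this to $\eta^{24m+1}f_{A,B}$ with $m$ large. It shows that $f_{A,B}|\gamma\equiv0\pmod{p^j}$ if $c$ is divisible by a high power of $p$.

Write $A=PA'$, where $P$ is the $p$-part of $A$, and let $c\equiv1\pmod{\ell^2}$ be a high power of $p$. In the proof of (B), let $P$ instead be the $\{2,3\}$-part, and let $c$ be a high power of $6$. Denote the lower right entry of $\gamma$ by $d_0$. Sieving $f_{P,B}$ modulo $A'$ gives
\begin{equation}\label{eq:radu}
f_{A,B}|\gamma=\frac{\nu(\gamma)}{A'}\sum_{c'\mid A'}\ \sum_{s\in(\Z/c'\Z)^\times}\frac{e\big(\frac{(1-24B)s}{24c'}\big)}{\nu(\gamma')\sqrt{c'}}\,(f_{P,B}|\gamma')\Big(\frac{\tau+b_0}{c'^2}\Big).
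\end{equation}
Here $\gamma'=\left(\begin{smallmatrix}ac'+cs&*\\cc'&d'\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ and $b_0:=(d_0-c'd')/c\in\Z$. By Lemmas \ref{pp} and \ref{sieve}, the polar exponents in \eqref{eq:radu} have the form $-\Delta/(24c'^2)$. Either $\Delta=1$, or $\ell\geq7$ and $\Delta=\Delta_{\lambda,i}\le(1-6/\ell)^2$, with equality only for $\lambda=1/\ell$, $i=0$.

The exponent $-1/24$ comes only from $c'=1$. With $d_0=d$, its coefficient gives (A). It also gives (B), since $1-24B$ is a square in $\Z_2$ and in $\Z_3$, and we can choose $d_0\equiv d\pmod{2T}$ with $d_0^2\equiv1-24B\pmod{24P}$.

For $\ell\geq5$ consider the exponent $-(1-6/\ell)^2/24$. Choose an odd $d_0$ such that $|1-6/\ell|\,d_0$ is close to $u$. The term $c'=1$ contributes nothing if $\ell=5$. Otherwise it contributes $\Lambda^*_\zeta(\Psi_d)/A'$ times an element of $\mu_{24\ell^2}$. Any other contribution requires $c'=\ell/|\ell-6|$. This is not an integer for $\ell\geq11$, which proves (D).

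For $\ell\in\{5,7\}$ we have $c'=\ell$. Choose $s$ and $d'$ so that $24$ divides both $s$ and $b_0$. Then $\gamma'$ modulo $24$ does not depend on $s$, and $d'$ is odd and close to $u$. Let $\delta$ be the class of $d'$ modulo $\ell$, so that $s\delta\equiv1$. Up to elements of $\mu_{24\ell^2}$ independent of $\delta$, we have
\[
\nu(\gamma')=\chi(\delta),\qquad e\Big(\frac{(1-24B)s}{24\ell}\Big)=\zeta^{D/\delta},\qquad e\Big(\frac{-b_0}{24\ell^2}\Big)=\zeta^{\delta/24}.
\]
For $x=\zeta^I\omega$, Lemma \ref{pp}~(1) with $\alpha\in2\ell^{-1}\Z[1/p]$ shows that $G_x|\gamma'$ has the leading coefficient $\zeta^{3\delta I^2/2}\Phi_{d'}(x)$. The terms with $I=0$ vanish modulo $p^j$ by (A), and (C) follows.
\end{proof}

\begin{lemma}\label{reslemma}
Let $x_i\in\mu_\ell$, and let $\psi\equiv\phi\pmod{p^j}$ with $\phi$ as in Lemma \ref{philemma}. For $g=\Phi_d$ or $g\in\Z[x^{\pm1}]$ we have
\[
\Lambda_\zeta(g)\equiv\Res_{x=\zeta}\frac{g\,dx}W,\qquad\Lambda^*_\zeta(g)\equiv\Res_{x=\zeta}\frac{g\,dy}W\pmod{p^j}.
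\]
\end{lemma}

\begin{proof}
By \eqref{eq:res}, the residue of $x^m\,dx/W$ at $\zeta$ is $\zeta^m$ times a polynomial in $m$ with $p$-integral values. So \eqref{eq:Lambda}, with $N$ large, gives the first congruence for $g=x^m$. For $g=\Phi_d$, put $n:=(vd-1)/2$ and note that
\[
\sum_{|i|<v/2}x^{id}-\Phi_d(x)=x^{(d-1)/2}(x+x^{-n})\frac{x^n-1}{x^d-1}.
\]
Each Taylor coefficient of this function at $\zeta$ tends to zero as $n\in\ell\Z$ tends to zero $p$-adically. The second congruence follows from the first by $x\mapsto1/x$.
\end{proof}

Suppose that $(1-x)\,dy/W=x^{a-1}H(x)\,dx/(x^\ell-1)^E$ for a polynomial $H=\sum H_rx^r$. With $s:=a+(d-1)/2$, condition (D) then reads
\begin{equation}\label{eq:D}
\sum_rH_r\binom{(s+r)/\ell-1}{E-1}\zeta^r\equiv0\pmod{p^j}\qquad(\zeta\in\mu_\ell\setminus\{1\}).
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{multi}]
If \eqref{eq:star} fails, take $p\mid M$ and $\ell\mid t$ as above. Put $x_1=1$ and $x_2=\dots=x_k=e(1/\ell)$. The residue of $\Phi_d\,dx/W$ at $1$ is $d^{-1}(2-y_2)^{1-k}$. This is a unit at $p$, so (A) excludes any congruence modulo $p$.
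\end{proof}

\section{Proof of the lower bound in Theorem \ref{main}}\label{ExcSection}

In the last two sections $x_i=\xi^i$, where $\xi$ runs through the primitive $\ell$-th roots of unity. Put $P:=p^m$ and $T:=\ell P$. For all positive $m$ in a suitable residue class we exhibit a $k=T/2+O(\ell)$ such that $(k,\ell,p)$ is not admissible. This gives the lower bound. In each case we assume \eqref{eq:cong} and derive a contradiction.

\subsection{The primes $\ell\geq11$}
Let $P\equiv1\pmod\ell$ and $E=P+1$. For $p=3$ take $k=\ell E/2$, so that $H=(1-x)(x^2-1)$ in \eqref{eq:D}. For $p=2$ take $k=(\ell E-3)/2$, so that
\[
H=(1-x)^3(1+x)(1-y_{k+1}x+x^2).
\]
In both cases $H_0,H_1,H_2$ are units at $p$, and $\deg H\le\ell-2$. Inverting the Vandermonde matrix in \eqref{eq:D}, we find $s'\in\Z_p$ with $p\mid\binom{s'+r/\ell}P$ for $r=0,1,2$.

By Lucas' theorem, the least non-negative residues of the $s'+r/\ell$ modulo $pP$ lie in $[0,P)$. They therefore form an arithmetic progression of integers. Its difference $g$ satisfies $|g|<P/2$ and $\ell g\equiv1\pmod{pP}$. Reduction modulo $P$ forces $g=(1-P)/\ell$, which fails modulo $pP$.

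\subsection{The primes $\ell\le3$}
For $r\in\Z+T/2$, let $\psi_r$ be the characteristic function of the class $T/2+r$ modulo $T$. Put $N_r:=N_{\psi_r}=N_{-r}$. Computing $\phi$ from the expansions at $0$ and $\infty$, we see that
\begin{equation}\label{eq:frob}
\frac1W\equiv\frac{\sum_rH_rx^r}{x^{T/2}-x^{-T/2}}\quad\text{implies}\quad N_\phi\equiv\sum_rH_rN_{r+1}\pmod p.
\end{equation}
(For $T=2k+1$, compare Keith's exact identity \cite{K}.) In particular, $N_\phi\equiv N_1$ if $p=2$ and $k=T/2$.

Write $\langle\cdot\rangle$ for the nearest integer, and take $\psi=\psi_r$ in \eqref{eq:Lambda}. Then $\sum_z\Lambda_z(\Phi_d)$ is congruent to the number of $|i|<v/2$ with $i\equiv T/2+rv\pmod T$, which is
\begin{equation}\label{eq:count}
\left\langle\left(r+\tfrac12\right)v/T\right\rangle-\left\langle\left(r-\tfrac12\right)v/T\right\rangle.
\end{equation}
Likewise $\ell\Lambda_1(\Phi_d)$ is congruent to the number $n_r$ of $|i|<v/2$ which satisfy the same congruence modulo $P$.

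Let $\ell=2$, $p=3$ and $k=P+1$. Then $dy/W\equiv dx/(x(x^P-x^{-P}))$, so $2N_\phi\equiv N_0$. Put $L:=\lfloor v/2P\rfloor$. Condition (A) says that $3\mid2L+1$. Condition (B) says that $3$ divides $2\lceil L/2\rceil$, which is $L$ or $L+1$. These are incompatible.

Let $\ell=3$, $p=2$ and $k=T/2$. For $r=1$, \eqref{eq:count} counts the positive integers below $v/P$ which are prime to $6$. It is even only if $v$ is congruent modulo $6P$ to an element of $(-P,P)$. But (B) requires this for two values of $v$ which agree modulo $2P$ and differ modulo $3$. This is impossible.

\subsection{The primes $\ell=5,7$}
Now $n_r$ is given by \eqref{eq:count} with $P$ in place of $T$. Any two of the $n_r$ differ by at most $1$, so congruences between them are equalities. For $r\in\Z+(T+1)/2$ put $\beta_r:=rv-P\langle rv/P\rangle$. This depends only on $v$ modulo $2P$, and
\[
|\beta_r|\le(P-1)/2,\qquad\beta_{-r}=-\beta_r,\qquad\beta_{r+1}-\beta_r=v-Pn_{r+1/2}.
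\]
For $d\equiv\delta\pmod\ell$ and $I\neq0$, the identity $(x^d-1)^{-1}=(x^{dP}-1)^{-1}\sum_{i=0}^{P-1}x^{di}$ gives
\[
\frac1P\sum_{x\in\zeta^I\mu_P}\frac{x^{r+(T+d)/2}}{x^d-1}=\frac{\zeta^{I(r-\delta\beta_r)}}{\zeta^{I\delta P/2}-\zeta^{-I\delta P/2}}.
\]
Put $\ve=1/\delta$. For $\psi=\psi_r$ the left side of (C) is therefore $(U_{r+1/2}-U_{r-1/2})/\ell$, where
\begin{gather*}
U_r:=\sum_{\ve\in\F_\ell^\times}\chi(\ve)\zeta^{D\ve}\,V_{r\ve-\beta_r}(\zeta^{1/\ve}),\\
V_n(z):=\sum_{I\in\F_\ell^\times/\pm1}z^{(1+36I^2)/24}\frac{z^{In}-z^{-In}}{z^{IP/2}-z^{-IP/2}}\qquad(n\in\F_\ell).
\end{gather*}
By \eqref{eq:Lambda}, the right side of (C) vanishes unless one of $|\beta_{r\pm1/2}|$ equals $(P-1)/2$. Recall that an integral combination $\sum_{s\in\F_\ell}c_s\zeta^s$ is divisible by $p$ only if all the $c_s$ are congruent modulo $p$.

\medskip\noindent\textit{The case $p=3$.}
Let $m\equiv3\pmod6$ and $k=(T-\ell)/2+1$. The numerator in \eqref{eq:frob} is $(x^{\ell/2}-x^{-\ell/2})/(y-y_1)$. As $\xi$ varies, Lagrange interpolation yields all $x^r-x^{-r}$ with $r=\frac12,\frac32,\dots,\frac\ell2-1$ as $3$-integral combinations. Hence $N_{1/2}\equiv N_{3/2}\equiv\dots\equiv N_{\ell/2}$ on the progression.

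By (A), the corresponding $n_r$ are equal. Thus $\beta_r=rb$ for $0\le r\le(\ell+1)/2$, with $b\in\Z$. The right side of (C) vanishes: for $\ell=7$ only $|4b|$ could equal $(P-1)/2$, and $8\nmid P-1$. So (C) gives $U_r\equiv rU_1$ in the same range. Since $U_{(\ell+1)/2}=-U_{(\ell-1)/2}$, all these $U_r$ are zero modulo $3$. If $b\not\equiv0\pmod\ell$, the substitution $\ve\mapsto b\ve$, with a change of $\zeta$ and $D$, permutes them up to sign. We may thus assume that $b\in\{0,1\}$.

Let $\ell=5$. Then $P\equiv\pm2$, and up to a common sign $V_1=1+z^3$ and $V_2=2z^2+z^3+z^4$. Put $s_n:=\zeta^n-\zeta^{-n}$. For $b=0$ and $D=0,\dots,4$, the values of $U_1$ are
\[
-s_1-2s_2,\quad2s_2,\quad2s_2-s_1,\quad s_1-2s_2,\quad s_1,
\]
none of which is divisible by $3$. For $b=1$ we have
\[
\zeta^{-2D}U_2\equiv\zeta-\zeta^2-\zeta^4+\zeta^D+\zeta^{D+1}+\zeta^{2D}+\zeta^{2D+2}.
\]
This vanishes only if the last four exponents are $1,1,2,4$ in some order, which never happens.

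Let $\ell=7$. Then $P\equiv-1$, and $V_1+V_2+V_4\equiv\pm(z^3-z-z^5)$. Hence
\[
\pm(U_1+U_2+U_4)\equiv\sum_{\ve\neq0}\chi(\ve(\ve-b))\,\zeta^{D\ve}\left(\zeta^{3/\ve}-\zeta^{1/\ve}-\zeta^{5/\ve}\right)=:\sum_sc_s\zeta^s.
\]
For $b=1$ we have $\sum c_s=1$, so we would need all $c_s\equiv1$. But $c_0\equiv0,2,0,2,1,0,2$ for $D=0,\dots,6$, and $c_6=0$ for $D=4$. For $b=0$ we would need all $c_s\equiv0$, and by rescaling we may take $D\in\{0,1,-1\}$. In these cases $c_1=-1$, $c_1=-4$ and $c_0=-2$ respectively.

\medskip\noindent\textit{The case $p=2$.}
We first show that, for $\ell\in\{5,7\}$ and all $b,D\in\F_\ell$,
\begin{equation}\label{eq:two}
\sum_{\ve\neq0,b}\zeta^{D\ve}\left(1+\zeta^{-1/\ve}\right)\not\equiv0\pmod2.
\end{equation}
For $D\neq0$, pair $\ve$ with $-1/(D\ve)$. The sum over all $\ve\neq0$ is seen to be congruent to $1+\zeta^a+\zeta^{-a}$ with $a\neq0$ if $\chi(-D)=1$, and to $1$ in all other cases. Omitting $\ve=b$ adds two terms. So vanishing would require $\ell=5$, $\chi(-D)=1$, $b\neq0$ and $\{Db,Db-1/b\}=\{\pm2a\}$. But then $D=1/(2b^2)$, so that $\chi(-D)=-1$. This proves \eqref{eq:two}.

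Let $\ell=5$, $m$ odd and $k=T/2$. Then $N_1$ is even on the progression. Since $n_0$ is even, (A) gives $n_1=n_0$, and so $\beta_r=rb$ for $r=\frac12,\frac32$. As $V_1+V_2\equiv1+z^{-1}$, the number $U_{3/2}-U_{1/2}$ is congruent to the sum in \eqref{eq:two}. This contradicts (C).

Let $\ell=7$, $6\mid m$ and $k=T/2-3$. Then $P\equiv1\pmod{63}$ and
\[
V_1\equiv1+z^5,\qquad V_2\equiv1+z^2,\qquad V_3\equiv z+z^3+z^4\pmod2.
\]
The numerator in \eqref{eq:frob} is $y(y-y_1)(y-y_2)$. Interpolation yields $x^r+x^{-r}$ for $r=1,2,3$. Since $N_0$ is always even, $N_2$, $N_4$ and $N_1+N_3$ are even on the progression. By (A), $n_0=n_2=n_4$ and $n_1=n_3$.

If $n_1=n_0$, then $\beta_r=rb$ for $0<r\le\frac92$, and only $|\beta_{9/2}|$ can equal $(P-1)/2$. As $V_1+V_2+V_3\equiv1+z^{-1}$, condition (C) for $\psi_1+\psi_3$ contradicts \eqref{eq:two}.

If $n_1=n_0\pm1$, then $\beta_{7/2}=7\beta_{1/2}\mp2P$ and $\beta_{9/2}=9\beta_{1/2}\mp2P$. Reduction modulo $7$ and $9$ shows that neither equals $\pm(P-1)/2$. With $b:=\beta_{9/2}$, condition (C) for $\psi_4$ says that
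\[
\sum_{\ve\neq0}\zeta^{D\ve}C_{\ve-b}(\zeta^{1/\ve})\equiv0\pmod2,
\]
where $C_n\equiv V_n+V_2$ is $1+z^2$, $z^2+z^5$, $0$, $z^5+z^6$ for $n=0,\pm1,\pm2,\pm3$. The expanded sum has an even number of terms, so every power of $\zeta$ must occur an even number of times. By complex conjugation we may take $0\le b\le3$. The table gives in each case an exponent which occurs an odd number of times.
\[
\begin{array}{c|ccccccc}
b\,\backslash\,D&0&1&2&3&4&5&6\\\hline
0&2&1&1&2&1&2&1\\
1&0&0&0&0&0&0&3\\
2&0&1&0&0&0&0&0\\
3&0&1&0&0&0&1&2
\end{array}
\]
This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{powers}}\label{PowerSection}

The ``if'' part is contained in Theorem \ref{main}. Suppose, then, that $(k,\ell,p^j)$ is admissible for every $j$, with $p$ and $\ell$ as in Section \ref{ObsSection}.

Fix the class of $d$ modulo $2\ell$ and write $x=\zeta X$. The Taylor coefficients of $\Phi_d$ and $\Psi_d$ at $X=1$ are then Laurent polynomials in $d$. By Lemma \ref{reslemma}, conditions (A)--(D), for all $\xi$ and $\zeta$, say that a finite system of Laurent polynomials over $\overline\Q$ has a zero modulo $p^j$ in $\Z_p^\times$. Only finitely many systems occur, according to the values of $D$ and $\varrho$. By compactness one of them has an exact zero in $\Z_p^\times$, and hence a zero in $\C^\times$. Thus (A)--(D) hold as equalities between residues, with $d$ and $d_\delta$ replaced in the exponents of $X$ by some $u\in\C^\times$.

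\subsection{The primes $\ell\geq11$}
Write $2k+1=\ell(E-1)+f$ with $1\le f\le\ell$. In \eqref{eq:D} we may take
\[
H=\frac{(1-x)^3(1+x)(x^\ell-1)}{Z(x)},\qquad Z(x):=\prod_{i=0}^{f-1}\left(x-\xi^{i-k}\right).
\]
The numbers $b_r:=\binom{(s+r)/\ell-1}{E-1}$, where now $s\in\C$, do not depend on $\xi$. They can vanish in at most one class of $r$ modulo $\ell$. The polynomial $\sum H_rb_rx^r$ vanishes on $\mu_\ell\setminus\{1\}$.

If $f\geq6$, then $4\le\deg H\le\ell-2$. The polynomial is then zero, so $b_0=b_{\deg H}=0$, which is impossible. The same argument applies for $f=1$ after we cancel the factor $x^\ell-1$.

Let $2\le f\le5$. Reduction modulo $x^\ell-1$ shows that $H_rb_r$ has a constant value $C_\xi$ for $3\le r\le\ell-1$. In this range of at least eight integers, partial fractions give $H_r=\sum_zc_zz^{-r}$ with all $c_z\neq0$. Here $z$ runs through the two or four roots $z\neq1$ of $Z$. If $C_\xi=0$, then four consecutive $H_r$ vanish, which Vandermonde's determinant forbids. So the sequences $(H_r)$ for different $\xi$ are proportional in this range. By Vandermonde again, the set of $z$ does not depend on $\xi$. It is then stable under Galois conjugation, which is absurd. This settles the case $\ell\geq11$ for every $k$.

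\subsection{The primes $\ell\le7$}
We must show that only finitely many $k$ occur. Suppose otherwise, and let $k=\ell n+k_1\to\infty$ with $0\le k_1<\ell$, $\xi$ and $D$ fixed. For $x=\zeta e^{2i\varphi/\ell}$ with $\zeta\in\mu_\ell$ we have
\[
W(x)=(-4\sin^2\varphi)^nW_1(x),\qquad W_1:=(y-y_1)\cdots(y-y_{k_1}).
\]
We use the bounds $\sin|\varphi|\le|\sin\varphi|\le\sinh|\varphi|$ for $|\varphi|<\pi$, the first of which is strict for non-real $\varphi$.

Condition (A) says that $g_u(\varphi)\sin^{-2n}\varphi$ has residue zero at $\varphi=0$, where
\[
g_u(\varphi):=\frac{u\sin(\varphi/\ell)}{\sin(u\varphi/\ell)}\cdot\frac{\sin(2\varphi/\ell)}{W_1(e^{2i\varphi/\ell})}.
\]
Suppose that $u\to u_\infty$ along a subsequence, with $|u_\infty|<2\ell$. The odd functions $g_u$ are then holomorphic and uniformly convergent near the disc $|\varphi|\le\pi/2$. Integrate over its boundary, which passes through the saddle points $\pm\pi/2$. By Laplace's method the residue is asymptotic to $g_{u_\infty}(\pi/2)/\sqrt{\pi n}\neq0$. Hence $\liminf|u|\geq2\ell$. We may therefore assume that $\varphi_0:=\pi/u$ tends to a limit $\varphi_\infty$ with $|\varphi_\infty|\le\pi/4$.

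Let $a$ be the least integer such that all the functions
\[
\mathcal H_\zeta(\varphi):=\frac{(1-x)(x-x^{-1})}{W_1(x)}\sin^a\varphi\qquad(\zeta\in\mu_\ell\setminus\{1\})
\]
are holomorphic at $0$. They are holomorphic for $|\varphi|<\pi$ and have no zeros with $0<|\varphi|<\pi/2$. So they do not all vanish at $\varphi_\infty$.

Remove the term $z=1$ from (B), using (A). In (C), sum over all $I\neq0$ and divide by $2$. Either condition becomes
\[
\Res_{\varphi=0}\frac{g(\varphi,u\varphi)\,d\varphi}{\sin^{2n+a}\varphi}=0.
\]
Here $g(\varphi,\theta)$ is a fixed linear combination of functions
\[
\frac{\mathcal H_\zeta(\varphi)\,e^{i(\theta-\varphi)/\ell}}{1-\zeta^\delta e^{2i\theta/\ell}}\qquad(\zeta\neq1,\ \delta\in\F_\ell^\times),
\]
plus, for $\ell=7$, a bounded multiple of one of their numerators. Its poles in $\theta$ are simple and lie in $\pi\Z\setminus\{0\}$. Put $\Theta(\varphi):=\Res_{\theta=\pi}g(\varphi,\theta)$.

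We integrate over the circle $|\varphi|=1.9|\varphi_0|$. The residue at $0$ vanishes. The residues at $\pm\varphi_0$ are equal, since $\Phi_d\,dy/W$ is invariant under $x\mapsto1/x$. Consequently
\[
\Theta(\varphi_0)\ll\left(\frac{\sinh|\varphi_0|}{\sin(1.9|\varphi_0|)}\right)^{2n+a}.
\]
The quotient is less than $0.9$ for $|\varphi_0|\le\pi/4+o(1)$. Hence $\Theta(\varphi_\infty)=0$.

Only the terms with $\zeta^\delta=z:=e(-1/\ell)$ contribute to $\Theta$. For $\ell\le3$ there is exactly one such term for each $d$. Varying $d$, we find that all $\mathcal H_\zeta(\varphi_\infty)$ vanish, a contradiction. For $\ell\in\{5,7\}$, use (C) with the root $z^{1/m}$, $m\in\F_\ell^\times$. The contributing terms have $I=m\ve$, where $\ve=1/\delta$. We obtain
\begin{equation}\label{eq:matrix}
\sum_{\ve\in\F_\ell^\times}c_\ve z^{a_\ve/m+b_\ve m}=0\quad(m\in\F_\ell^\times),\qquad a_\ve:=D\ve+\frac1{24\ve},\quad b_\ve:=\frac{3\ve}2,
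\end{equation}
with $c_\ve=\chi(\ve)z^{-\ve/2}\mathcal H_{z^\ve}(\varphi_\infty)$. It remains to show that \eqref{eq:matrix} has no non-zero solution.

If it had one, it would have one in $\Z[z]$ which is non-zero modulo $\varpi:=z-1$. Let $L:=(\ell-1)/2$ and $0\le r\le L$. Multiply \eqref{eq:matrix} by $m^{\pm r}$, sum over $m$, and expand $z^s=\sum_{r'}\binom s{r'}\varpi^{r'}$ modulo $\varpi^{r+1}$, which divides $\ell$. The terms with $r'<r$ vanish by orthogonality. The term $r'=r$ gives, modulo $\varpi$,
\[
\sum c_\ve a_\ve^r\equiv\sum c_\ve b_\ve^r\equiv0\quad(r<L),\qquad\sum c_\ve\left(a_\ve^L+b_\ve^L\right)\equiv0.
\]
By induction, the first relations show that $\sum c_\ve\ve^r\equiv0$ for $|r|<L$. The last one then becomes $(2\chi(6)+\chi(D))\sum c_\ve\ve^L\equiv0$, and the first factor is prime to $\ell$. Thus every $c_\ve$ is divisible by $\varpi$. This contradiction proves Theorem \ref{powers}.

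\end{document}
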